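\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title[Null curves and curve semistability]
{Null Curves and the Curve Semistability Conjecture for Higgs Bundles in Higher Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

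\begin{document}

\begin{abstract}
We attach to every smooth projective variety $X$ an almost holomorphic fibration $X\dashrightarrow Y$, generated by curves along which the cotangent bundle fails to be positive. We prove that a curve semistable Higgs bundle on $X$ has vanishing discriminant as soon as this holds on one multisection. If $\Omega_X^1$ is globally generated, we show that $Y$ is a point or has big cotangent bundle. Hence the Bruzzo--Gra\~na Otero conjecture holds in all ranks on a smooth subvariety of an abelian variety, unless the subvariety fibers over a variety of dimension at least two with big cotangent bundle. It also holds on every smooth subvariety of a homogeneous projective variety whose normal bundle is ample and whose dimension exceeds its codimension.
\end{abstract}

\maketitle

\section{Introduction}

A Higgs bundle $\cE=(E,\theta)$ of rank $r$ on a smooth complex projective variety $X$ is \emph{curve semistable} if $f^*\cE$ is semistable for all morphisms $f:C\to X$ from smooth projective curves. The Higgs field of a pullback is always understood to be contracted with $df$. Bruzzo and Gra\~na Otero \cite{BGO11} conjectured that curve semistability forces the vanishing of
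\[
 \Delta(E)=c_2(E)-\frac{r-1}{2r}c_1(E)^2\in H^4(X,\QQ).
\]
Following \cite{BLG16}, we call $X$ a \emph{Higgs variety} if this implication holds on $X$ in every rank.

Varieties with nef tangent bundle, rationally connected varieties and simply connected Calabi--Yau varieties are Higgs varieties \cite{BLG16,BLLG19,BC23}, and there are results for elliptic surfaces \cite{BP22}. On an arbitrary variety, the conjecture holds in rank two \cite{BGHR23} and for nilpotent Higgs fields in rank three \cite{BGO26}. However, Huang \cite{Hua26} has found a rank four counterexample on the symmetric square of a very general plane quintic. This is a smooth surface in a simple abelian variety of dimension six. The problem is therefore to decide which varieties are Higgs varieties, especially among those of general type.

In this paper, we reduce the vanishing of the discriminant, in any dimension, to its vanishing on a multisection of a canonical fibration. We briefly describe this fibration, leaving the details to Section~\ref{sec:null}. Let $\PP(T_X)$ be the bundle of tangent lines. We say that $\Omega_X^1$ is big, or semiample, if $\cO_{\PP(T_X)}(1)$ is. A \emph{null curve} is an irreducible curve in $\PP(T_X)$ on which $\cO(1)$ has degree at most zero. Consider the families of null curves that cover $\PP(T_X)$, and identify two points of $X$ when they are joined by a chain of images of their members. This defines an almost holomorphic fibration $\rho:X\dashrightarrow Y$, which we call the \emph{null quotient} of $X$.

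We prove the following.

\begin{thm}\label{thm:main}
Let $X$ be a smooth complex projective variety of dimension $n\geq2$, with null quotient $\rho:X\dashrightarrow Y$.
\begin{itemize}
\item[(1)] Let $\cE$ be a curve semistable Higgs bundle on $X$, and let $g:Z\to X$ be a morphism from a smooth projective variety whose image meets the general fiber of $\rho$. If $g^*\Delta(E)=0$, then $\Delta(E)=0$. In particular, $X$ is a Higgs variety if $\dim Y\leq1$.
\item[(2)] Suppose that $X$ has an unramified morphism to an abelian variety $A$, that is, $\Omega_X^1$ is globally generated. Then $\rho$ is the Stein factorization of $X\to A/B$ for some abelian subvariety $B\subset A$, and $2\dim Y\leq\dim A/B$. Either $Y$ is a point, or its smooth projective models have big cotangent bundle.
\item[(3)] The variety $Y$ is a point if $X$ is a subvariety of a homogeneous projective variety with ample normal bundle of rank less than $n$. It is also a point if $X$ has Picard number one and $\Omega_X^1$ is semiample but not big.
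\end{itemize}
\end{thm}

Thus, among smooth subvarieties of abelian varieties, a counterexample requires a quotient of dimension at least two with big cotangent bundle. Huang's surface is its own such quotient. On the other hand, the conjecture holds on all smooth subvarieties of a simple abelian variety that have more than half its dimension.

The method also has a numerical form, which needs no null curves. Write $N_j(X)$ for the space of rational $j$-cycles modulo numerical equivalence.

\begin{thm}\label{thm:numerical}
Let $X$ be a smooth complex projective variety of dimension $n\geq2$ whose cotangent bundle is not big. Then $X$ is a Higgs variety if $\dim N_2(X)=1$, or if $X$ has Picard number one and $n\leq5$.
\end{thm}

One usually studies the conjecture by restricting to a general complete intersection surface. This loses our hypotheses: if $X$ is of general type and $n\geq3$, such surfaces of large degree have $c_1^2>c_2$, and hence big cotangent bundle. We work instead with a generic tangent vector $v$. The contraction $\theta_v$ is a twisted endomorphism of $\cE$, and its kernels and images generate a filtration. Genericity forces the \emph{whole} Higgs field to act by scalars on the graded pieces. Curve semistability then becomes ordinary nefness, up to a twist that has degree zero on general null curves. It follows that $\Delta(E)$ vanishes on the surfaces swept out by null curves. Bogomolov's inequality on auxiliary threefolds carries this vanishing along chains.

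\begin{rem}
Negativity of Higgs subsheaves was used to obtain positivity of cotangent bundles from variations of Hodge structure and local systems in \cite{Zuo00,BKT13}. No harmonic metric on $X$ is available in our setting. The passage along chains is a codimension two analogue of the nef reduction of \cite{BCE02}. The proof of part~(2) adapts arguments of Debarre on tangent spaces to subvarieties of abelian varieties \cite{Deb95,Deb05}; see also \cite{BdO08}.

We do not obtain a complete classification of Higgs varieties. In particular, we do not prove that the conjecture fails whenever $\dim Y\geq2$ in part~(2).
\end{rem}

Section~\ref{sec:filtration} constructs the filtration and derives an inequality for Chern classes. Section~\ref{sec:null} defines the null quotient and studies the discriminant along null curves. The two theorems and their consequences are proved in Section~\ref{sec:proof}.

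\section{The generic filtration}\label{sec:filtration}

Fix a curve semistable Higgs bundle $\cE=(E,\theta)$ on $X$ and a very ample divisor $H$. Tensor products of semistable Higgs bundles are semistable \cite[Corollary~3.8]{Sim92}, and $c_2(\End E)=2r\Delta(E)$. We may therefore replace $\cE$ by its endomorphism Higgs bundle, and we assume from now on that $\det E\cong\cO_X$. We write $r=\rk E$ and $c_2=c_2(E)$, and we omit pullbacks from the notation when no confusion can arise.

We use three known results. The pullback of $\cE$ to a smooth projective variety is curve semistable, and hence semistable for every polarization. Bogomolov's inequality for semistable Higgs bundles \cite{Sim88,Lan15}, applied on a resolution, gives
\begin{equation}\label{eq:bogomolov}
 c_2\cdot S\geq0\qquad\text{for every irreducible projective surface $S$ mapping to $X$.}
\end{equation}
By \cite[Theorem~2]{Sim92},
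\begin{equation}\label{eq:simpson}
 c_2\cdot H^{n-2}=0\quad\Longrightarrow\quad c_2=0\ \text{ in }H^4(X,\QQ).
\end{equation}
Finally, let $F$ be a nef vector bundle on a smooth projective variety of dimension $j$. By \cite{FL83} and \cite[Corollary~2.6]{DPS94}, every Chern monomial $c_I(F)$ of degree $j$ satisfies
\begin{equation}\label{eq:nef}
 0\leq c_I(F)\leq c_1(F)^j.
\end{equation}
If $\theta=0$, then $E$ is nef, so \eqref{eq:nef} and \eqref{eq:simpson} give $c_2=0$. We therefore assume $\theta\neq0$.

\begin{lem}\label{lem:kernel}
Let $f:C\to X$ be a morphism from a smooth projective curve, and let $M$ be a line bundle on $C$. Let $\varphi:f^*E\to f^*E\otimes M$ be a morphism of rank $s$ that commutes with $f^*\theta$. Then the subsheaves $\ker\varphi$ and $\im\varphi\otimes M^{-1}$ of $f^*E$ have degrees between $-s\deg M$ and $0$. In particular, $\deg M\geq0$ if $\varphi\neq0$.
\end{lem}

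\begin{proof}
Both are Higgs subsheaves of $f^*\cE$, so their degrees are nonpositive. The sum of their degrees is $-s\deg M$.
\end{proof}

Regard $\theta$ as a morphism $T_X\to\End E$. Choose a smooth projective birational model $\sigma:X'\to X$ on which its generic image extends to a subbundle
\[
 \fa\subset\sigma^*\End E.
\]
By continuity, the fibers of $\fa$ consist of commuting endomorphisms, and $\theta$ induces a generically surjective morphism $\sigma^*T_X\to\fa$. Let $P=\PP(\fa)$ be the bundle of lines in $\fa$, and set $\xi=c_1(\cO_P(1))$. The tautological morphism
\[
 a:E\longrightarrow E\otimes\cO_P(1)
\]
vanishes nowhere and commutes with $\theta$. Hence $\xi$ is nef by Lemma~\ref{lem:kernel}.

The next lemma is the point at which genericity enters.

\begin{lem}\label{lem:linear}
Let $V$ be a finite-dimensional vector space over an algebraically closed field of characteristic zero. Let $\mathfrak c\subset\End V$ be a linear space of commuting endomorphisms, with generalized weight decomposition $V=\bigoplus V_\chi$. Suppose that $a\in\mathfrak c$ satisfies the following conditions:
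\begin{itemize}
\item[(i)] the scalars $\chi(a)$ are distinct;
\item[(ii)] for all $\chi$ and $j$, the rank of $(a-\chi(a))^j$ on $V_\chi$ is maximal among the elements of $\mathfrak c$.
\end{itemize}
Then $V$ has a $\mathfrak c$-invariant filtration on whose graded pieces $\mathfrak c$ acts by scalars. Its terms are obtained by sums and intersections from the kernels and images of the endomorphisms $(a-\chi(a))^j$.
\end{lem}

\begin{proof}
By (i), each $V_\chi$ is a generalized eigenspace of $a$, so we may treat one $V_\chi$ at a time. Let $N$ be the nilpotent part of $a$ on $V_\chi$, and let $N'$ be that of another element of $\mathfrak c$. By (ii),
\[
 \rk(N+tN')^j\leq\rk N^j\qquad\text{for all }t.
\]
The derivative of $(N+tN')^j$ at $t=0$ must therefore map $\ker N^j$ into $\im N^j$. Since $N$ and $N'$ commute, this derivative is $jN^{j-1}N'$. So for $j\geq1$ and $x\in\ker N^j$, we have $N^{j-1}N'x=N^jy$ for some $y$. Hence
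\begin{equation}\label{eq:lowering}
 N'(\ker N^j)\subset\ker N^{j-1}+\im N.
\end{equation}
For $i,j\geq0$, put
\[
 F_{i,j}=\im N^{i+1}+(\im N^i\cap\ker N^j)=\im N^{i+1}+N^i(\ker N^{i+j}).
\]
For fixed $i$, these subspaces increase from $\im N^{i+1}$ to $\im N^i$, so together they form a filtration of $V_\chi$. By \eqref{eq:lowering}, $N'F_{i,j}\subset F_{i,j-1}$ for $j\geq1$.
\end{proof}

\begin{prop}\label{prop:chern}
There is a dense open subset $P^\circ\subset P$ with the following property. For every monomial $\alpha$ of degree $j$ in the Chern classes of $E$, there is a constant $\kappa$ such that
\[
 |\alpha\cdot D_1\cdots D_{d-j}|\leq\kappa\,\xi^j\cdot D_1\cdots D_{d-j}.
\]
Here $D_1,\dots,D_{d-j}$ are arbitrary nef divisors on a smooth projective variety $W$ of dimension $d\geq j$, and $W\to P$ is any morphism whose image meets $P^\circ$.
\end{prop}

\begin{proof}
Conditions (i) and (ii) of Lemma~\ref{lem:linear} define a dense open cone in the geometric generic fiber of $\fa$. They therefore hold for the tautological endomorphism $a$ over the algebraic closure of $\CC(P)$. Choose a smooth projective variety $P'$, generically finite over $P$, on which the eigenvalues $\lambda$ of $a$ are defined and the filtration of the lemma extends to a filtration by subbundles
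\[
 0=F_0\subset F_1\subset\cdots\subset F_l=E.
\]
The eigenvalues are roots of a monic polynomial with regular coefficients, so they are regular sections of $\cO_P(1)$ on $P'$. By continuity, $\fa$ preserves each $F_i$ and acts on $F_i/F_{i-1}$ by scalars at every point of $P'$. Set
\[
 \Lambda=-\sum_i c_1(F_i).
\]

Let $C\to P'$ be any morphism from a smooth projective curve. Every subsheaf between $F_{i-1}|_C$ and $F_i|_C$ is a Higgs subsheaf. In particular, each $-c_1(F_i)$ is nef, and so is $\Lambda$. If $Q$ is a quotient line bundle of $(F_i/F_{i-1})|_C$, then the kernel of $F_i|_C\to Q$ has nonpositive degree. Therefore
\[
 \deg Q\geq\deg F_i|_C\geq-\Lambda\cdot C.
\]
Thus every $(F_i/F_{i-1})(\Lambda)$ is nef. It follows that $E(\Lambda)$ is a nef vector bundle on $P'$, with first Chern class $r\Lambda$.

Next we compare $\Lambda$ with $\xi$. Only finitely many kernels, images, sums and intersections occur in the construction of the $F_i$. Let $P'^\circ\subset P'$ be a dense open subset on which all of them have constant fiber dimension, and suppose that $C$ meets $P'^\circ$. Then $F_i|_C$ is obtained by intersections and saturated sums from the kernels and the saturated, untwisted images of the morphisms $(a-\lambda)^k|_C$ with $k\leq r$. By Lemma~\ref{lem:kernel}, these kernels and images have degree at least $-r^2\,\xi\cdot C$. For Higgs subbundles $G,G'\subset E|_C$, one has
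\[
 \deg(G\cap G')+\deg(G+G')^{\mathrm{sat}}\geq\deg G+\deg G'.
\]
Both terms on the left are nonpositive, so each of them is at least $\deg G+\deg G'$. Hence there is an integer $m$, independent of $C$, such that
\begin{equation}\label{eq:comparison}
 \Lambda\cdot C\leq m\,\xi\cdot C\qquad\text{whenever $C$ meets $P'^\circ$.}
\end{equation}

Let $P^\circ$ be a dense open subset of $P$ contained in the image of $P'^\circ$. After a generically finite base change, we may assume that $W\to P$ lifts to a morphism to $P'$ whose image meets $P'^\circ$. The class $\alpha$ is a fixed polynomial of degree $j$ in the Chern classes of $E(\Lambda)$. Apply \eqref{eq:nef} on smooth complete intersections of dimension $j$ in $W$, and pass to the limit from ample to nef divisors. This gives
\[
 |\alpha\cdot D_1\cdots D_{d-j}|\leq\kappa'\,\Lambda^j\cdot D_1\cdots D_{d-j},
\]
where $\kappa'$ depends only on $\alpha$ and $r$. By \eqref{eq:comparison}, the class $m\xi-\Lambda$ is nonnegative on general complete intersection curves in $W$, and hence on all products of $d-1$ nef classes. Since $\xi$ and $\Lambda$ are nef, we may replace the factors $\Lambda$ by $m\xi$ one at a time. The assertion follows with $\kappa=\kappa'm^j$.
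\end{proof}

\section{Geometry of null curves}\label{sec:null}

We first define the null quotient. We then show that $c_2$ vanishes on surfaces swept out by null curves, and that its vanishing passes along chains of such curves.

\subsection{The null quotient}

A \emph{null family} consists of surjective morphisms of irreducible projective varieties
\[
 T\xleftarrow{\ p\ }\cC\longrightarrow\PP(T_X)
\]
with the following properties: all fibers of $p$ are connected of dimension one, and the general fiber is irreducible and maps onto a null curve. An irreducible family of null curves covering a dense subset of $\PP(T_X)$ gives a null family, by normalizing its closure in the Chow variety. We call the images in $X$ of the fibers of $p$ the \emph{members} of the family.

We use the quotient theorem of Campana and Koll\'ar; see \cite[Theorem~1.1]{Cam04} and \cite[Theorem~IV.4.16]{Kol96}. Given finitely many null families, it provides a dense open subset $X^\circ\subset X$ and a proper surjective morphism
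\[
 \rho:X^\circ\longrightarrow Y^\circ
\]
whose fibers are equivalence classes for the relation of being joined by a chain of members. Chains of bounded length suffice. Hence any two points in a fiber are still joined by such a chain over every algebraically closed extension of $\CC$. We shrink $Y^\circ$ freely, so that $Y^\circ$ and $\rho$ are smooth, and we let $Y$ be a projective model of $Y^\circ$.

Choose the finite collection, possibly empty, so that $\dim Y$ is minimal. Adding another null family does not change the general fiber, because this fiber is irreducible and its dimension cannot increase. Thus $\rho$ contracts the general member of every null family, and it is unique up to birational equivalence. This is the \emph{null quotient} of $X$.

\begin{lem}\label{lem:contracted}
Let $Q$ be an irreducible variety, let $\tau:Q\to Q'$ be a projective surjective morphism, and let $v:Q\to T_X$ be a dominant morphism to the total space of the tangent bundle. Then every irreducible component of a general fiber of $\tau$ maps into a fiber of $\rho$.
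\end{lem}

\begin{proof}
We may assume that these components have positive-dimensional image in $X$. Along a general complete intersection curve in such a component, $v$ is a nonzero section of the pullback of $T_X$. It generates a line subbundle of nonnegative degree on the normalization, and so defines a null curve. Since $v$ is dominant, we obtain a null family, whose general member is contracted by $\rho$. A rational map that contracts general complete intersection curves is constant. The assertion follows because the fibers of $\rho$ are closed in $X$.
\end{proof}

\subsection{Surfaces swept out by null curves}

\begin{lem}\label{lem:swept}
Let $p:\cC\to T$ be a null family. Then $c_2\cdot S=0$ for every irreducible surface $S\subset\cC$ with $\dim p(S)\leq1$.
\end{lem}

\begin{proof}
Let $L$ be very ample on $T$, and set $t=\dim T$. Suppose first that $S$ is a component of the inverse image of a curve cut out by $t-1$ general members of $|L|$. Such an $S$ meets any prescribed dense open subset of $\cC$. The rational map
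\[
 \cC\longrightarrow\PP(T_X)\dashrightarrow P
\]
induced by $\theta$ is dominant. It therefore restricts to a morphism $\widetilde S\to P$ from a resolution of $S$, and the image of this morphism meets $P^\circ$.

On $\widetilde S$, the Higgs field gives a nonzero morphism $\cO_{\PP(T_X)}(-1)\to\cO_P(-1)$. Hence $\xi$ has nonpositive degree on the general fiber of $\widetilde S\to p(S)$. Since $\xi$ is nef, this degree is zero, and the Hodge index theorem gives $\xi^2=0$ on $\widetilde S$. By Proposition~\ref{prop:chern}, $c_2\cdot S=0$. We conclude that
\[
 c_2\cdot(p^*L)^{t-1}\cdot[\cC]=0.
\]

Now let $S$ be arbitrary. The curve $p(S)$ is a component of a proper intersection of $t-1$ members of $|kL|$, for some $k>0$. Since $p$ is equidimensional, their inverse images also intersect properly. They define an effective $2$-cycle that has $S$ as a component and on which $c_2$ has degree zero. By \eqref{eq:bogomolov}, $c_2$ vanishes on every component of this cycle.
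\end{proof}

\subsection{Propagation along chains}

Let $K$ be an algebraic closure of the function field of a complex projective surface. A point $x\in X(K)$ is represented by a morphism $S\to X$, where $S$ is a smooth projective surface with $\CC(S)\subset K$. We say that $x$ is \emph{flat} if $c_2\cdot S=0$. By the projection formula, this does not depend on the choice of $S$.

\begin{prop}\label{prop:chains}
Let $x,x'\in X^\circ(K)$ satisfy $\rho(x)=\rho(x')$. If $x$ is flat, then so is $x'$.
\end{prop}

\begin{proof}
The points $x$ and $x'$ are joined over $K$ by a chain of members of null families, and these members are connected. By induction, we may assume that both lift to the same irreducible component of the fiber of a null family $p:\cC\to T$ over a point of $T(K)$.

Spread out the normalization of this component. We obtain a smooth projective threefold $W$, a fibration $h:W\to S$ over a smooth projective surface, and compatible morphisms $W\to\cC$ and $S\to T$. The two points give prime divisors $\Sigma,\Sigma'\subset W$ that dominate $S$. By assumption, $c_2\cdot\Sigma=0$.

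Let $L$ be a general very ample curve on $S$. Each component of $h^*L$ maps to a subvariety of $\cC$ whose image in $T$ has dimension at most one. Therefore $c_2\cdot h^*L=0$ by Lemma~\ref{lem:swept}.

The divisor $\Sigma$ has positive degree on the generic fiber of $h$, so $\Sigma+k\,h^*L$ is big for large $k$. By Kodaira's lemma, there are an integer $l>0$ and an effective divisor $R$ such that
\[
 l(\Sigma+k\,h^*L)\sim\Sigma'+R.
\]
Intersecting with $c_2$ gives $c_2\cdot\Sigma'+c_2\cdot R=0$. Both terms are nonnegative by \eqref{eq:bogomolov}, so $c_2\cdot\Sigma'=0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We begin by computing the null quotient when the cotangent bundle is globally generated.

\begin{prop}\label{prop:abelian}
Let $X\to A$ be an unramified morphism to an abelian variety. Then there is an abelian subvariety $B\subset A$ such that $\rho$ is the Stein factorization of $b:X\to A/B$. Moreover, the tangent spaces of $b(X)$ at its smooth points sweep out a subset of dimension $2\dim Y$ in $\mathrm{Lie}(A/B)$.
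\end{prop}

\begin{proof}
Regard every $T_xX$ as a subspace of $U=\mathrm{Lie}(A)$. This defines a projective morphism $\tau:T_X\to U$, whose image $\cT$ is an irreducible cone. Let $\cT^\circ\subset\cT$ be a dense open cone over which $\tau$ is smooth. For $(x,v)\in\tau^{-1}(\cT^\circ)$, let $Z_{x,v}$ be the component through $x$ of the smooth projective set
\[
 \tau^{-1}(v)=\{z\in X\mid v\in T_zX\}.
\]
The differences of the images of its points generate an abelian subvariety $B_{x,v}\subset A$. Applying generic smoothness to a surjective sum of such differences, we see that the Lie algebra of $B_{x,v}$ is spanned by the tangent spaces of $Z_{x,v}$.

Since $A$ has only countably many abelian subvarieties, there is one, say $B$, such that $B_{x,v}=B$ on a Zariski dense set of pairs $(x,v)$. Let $\fb=\mathrm{Lie}(B)$. The condition $T_xZ_{x,v}\subset\fb$ is closed in $\tau^{-1}(\cT^\circ)$, so it holds at every point of this set. Thus $b$ contracts every $Z_{x,v}$.

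The line bundle $\cO_{\PP(T_X)}(1)$ is pulled back from $\PP(U)$, so every null curve is contracted to a point of $\PP(U)$. The general member of a null family therefore lies in some $Z_{x,v}$ and is contracted by $b$. By specialization, $b$ contracts all members. Hence $b$ is constant on the fibers of $\rho$, and
\begin{equation}\label{eq:factor}
 \dim b(X)\leq\dim Y.
\end{equation}

We claim that
\begin{equation}\label{eq:tangent}
 \dim\cT\geq2\dim Y+\dim B.
\end{equation}
Let $\cI$ be the image of the proper morphism
\[
 (d\rho,\tau):T_{X^\circ}\longrightarrow T_{Y^\circ}\times U.
\]
Take a general pair $(x,v)$, and set $y=\rho(x)$ and $w=d\rho_x(v)$. By Lemma~\ref{lem:contracted}, $Z_{x,v}$ is contained in the fiber $F=\rho^{-1}(y)$. The morphism
\[
 Z_{x,v}\longrightarrow T_yY^\circ,\qquad z\longmapsto d\rho_z(v),
\]
is constant, since its source is connected and projective. Hence $\cI\to\cT$ is generically finite, and $\dim\cI=\dim\cT$.

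Now consider the fiber $\cI_{y,w}\subset U$ of the surjective morphism $\cI\to T_{Y^\circ}$. By generic smoothness, it is smooth at $v$, of dimension $\dim\cI-2\dim Y$. For every $z\in Z_{x,v}$, it contains the affine space $v+T_zF$. Its tangent space at $v$ therefore contains all the spaces $T_zZ_{x,v}$. We may choose our general pair in the dense set where $B_{x,v}=B$, and then these spaces span $\fb$. This proves \eqref{eq:tangent}.

Let $\cT'$ be the closure of the image of $\cT$ in $U/\fb$. It is also the closure of the union of the tangent spaces of $b(X)$ at smooth points. By \eqref{eq:tangent} and \eqref{eq:factor},
\[
 2\dim Y\leq\dim\cT-\dim B\leq\dim\cT'\leq2\dim b(X)\leq2\dim Y.
\]
Equality holds throughout. Thus $\dim\cT'=2\dim Y$, and $Y\dashrightarrow b(X)$ is generically finite. Since $\rho$ has connected fibers, it is the Stein factorization of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
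For (1), shrink $Y^\circ$ so that $g^{-1}(X^\circ)\to Y^\circ$ is surjective. Let $S\subset X$ be the intersection of $n-2$ general members of $|H|$, and let $K$ be an algebraic closure of $\CC(S)$. The inclusion of $S$ defines a point $x'\in X^\circ(K)$. Choose $z\in Z(K)$ with $g(z)\in X^\circ(K)$ and $\rho(g(z))=\rho(x')$. Since $g^*c_2=0$, the point $g(z)$ is flat. By Proposition~\ref{prop:chains}, $x'$ is flat as well. This means that $c_2\cdot H^{n-2}=0$, and \eqref{eq:simpson} gives $c_2=0$. If $\dim Y\leq1$, we can take $Z$ to be a curve, on which $g^*c_2$ vanishes for dimension reasons.

For (2), Proposition~\ref{prop:abelian} gives the description of $\rho$ and the inequality $2\dim Y\leq\dim A/B$. Suppose that $\dim Y>0$, and let $\widetilde Y$ be a smooth projective model of $Y$. The rational map $\widetilde Y\dashrightarrow A/B$ is a morphism. The one-forms pulled back by it define a rational map from $\PP(T_{\widetilde Y})$ whose image has dimension $2\dim Y-1$, by the same proposition. This map is generically finite, so $\Omega^1_{\widetilde Y}$ is big.

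For (3), we use the following observation. If $\dim Y>0$, then any finitely many fibers of $\rho$ are disjoint from some nonzero effective divisor on $X$. Indeed, take the closure of the inverse image of a divisor on $Y^\circ$ that avoids the corresponding points.

Suppose first that $X\subset M$, where $M$ is a homogeneous projective variety, and that the normal bundle $N$ is ample of rank $c<n$. If $c=0$, the argument below applies with $Z_s=X$. The space $U=H^0(M,T_M)$ generates $T_M$. Hence
\[
 Q=\{(x,s)\in X\times U\mid s(x)\in T_xX\}
\]
is a vector bundle over $X$ that surjects onto $T_X$. The fiber $Z_s$ of $Q\to U$ is the zero locus of the section of $N$ induced by $s$. By the theorem of Bloch and Gieseker \cite{BG71}, a section of an ample bundle of rank $c$ has a zero on every projective variety of dimension at least $c$. Thus $Z_s$ meets every nonzero effective divisor on $X$, and in particular $Q\to U$ is surjective. By Lemma~\ref{lem:contracted}, a general $Z_s$ is contained in finitely many fibers of $\rho$. The observation forces $\dim Y=0$.

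Suppose finally that $\Omega_X^1$ is semiample and not big. A multiple of $\cO_{\PP(T_X)}(1)$ then defines a morphism with positive-dimensional fibers, so null families exist and $\dim Y<n$. If $X$ has Picard number one, every nonzero effective divisor is ample and meets every fiber of $\rho$. Again $\dim Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
We first check that $\xi$ is not big. Otherwise, Kodaira's lemma gives a nonzero section of $\mathrm{Sym}^m(\fa^*)\otimes\sigma^*\cO_X(-H)$ for some $m>0$. Since $\fa^*\to\sigma^*\Omega_X^1$ is generically injective, we obtain a nonzero section of $\mathrm{Sym}^m(\Omega_X^1)(-H)$. This would make $\Omega_X^1$ big.

Let $e=\rk\fa$, and consider the intersection numbers on $P$
\[
 d_i=\xi^{e-1+i}\cdot H^{n-i},\qquad 0\leq i\leq n.
\]
They are nonnegative, with $d_0>0$ and $d_n=0$. Let $k<n$ be the largest index with $d_k>0$. The Khovanskii--Teissier inequalities $d_i^{\,k}\geq d_0^{\,k-i}d_k^{\,i}$ \cite[Section~1.6]{Laz04} show that $d_i>0$ for $0\leq i\leq k$.

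Let $j\in\{2,4\}$ with $j\leq n$, and set $i=\max(k+1-j,0)$. Then $i\leq k<i+j\leq n$. Let $\gamma_j\in N_j(X)$ be the pushforward of $\xi^{e-1+i}H^{n-i-j}$. Since $d_{i+j}=0$, Proposition~\ref{prop:chern} with $W=P$ gives
\[
 c_2^{j/2}\cdot\gamma_j=0,\qquad\text{whereas}\qquad H^j\cdot\gamma_j=d_i>0.
\]
Consequently, $c_2^{j/2}\cdot H^{n-j}=0$ whenever $\dim N_j(X)=1$.

For $j=2$, this and \eqref{eq:simpson} prove the theorem when $\dim N_2(X)=1$. That case includes Picard number one with $n\leq3$.

Suppose now that $X$ has Picard number one and $n\in\{4,5\}$. Then $\dim N_4(X)=1$, so $c_2^2\cdot H^{n-4}=0$. There is no nonzero primitive rational $(1,1)$-class on $X$. The Lefschetz decomposition of $c_2$ therefore reads $c_2=\beta+tH^2$, with $\beta$ a primitive rational $(2,2)$-class and $t\in\QQ$. Hence
\[
 0=c_2^2\cdot H^{n-4}=\beta^2\cdot H^{n-4}+t^2H^n.
\]
By the Hodge--Riemann relations, $\beta^2\cdot H^{n-4}>0$ unless $\beta=0$. Thus $\beta=0$ and $t=0$, so $c_2=0$.
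\end{proof}

\begin{cor}
The Bruzzo--Gra\~na Otero conjecture holds in every rank on each of the following varieties:
\begin{itemize}
\item[(1)] a smooth subvariety $X$ of a simple abelian variety $A$ with $2\dim X>\dim A$;
\item[(2)] a smooth complete intersection of ample divisors in an abelian variety, if its dimension exceeds its codimension;
\item[(3)] a smooth irreducible divisor in an abelian variety;
\item[(4)] the $d$-th symmetric product of a very general curve of genus $2d-1$.
\end{itemize}
\end{cor}

\begin{proof}
There is nothing to prove in dimension at most one. In (1), the subvariety $B$ of Theorem~\ref{thm:main}(2) is $0$ or $A$. The first possibility would give $2\dim X\leq\dim A$, so $B=A$ and $Y$ is a point. In (2), the normal bundle is ample, and Theorem~\ref{thm:main}(3) applies. For a smooth subvariety of codimension $c$ in $A$, Theorem~\ref{thm:main}(2) gives
\[
 \dim Y\geq\dim A/B-c\geq2\dim Y-c.
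\]
Thus $\dim Y\leq c$, which proves (3). In (4), the curve has gonality $d+1$ and a simple Jacobian. The Abel map embeds its $d$-th symmetric product, and (1) applies.
\end{proof}

\end{document}
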